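\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\Fp}{\mathbf{F}_p}
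\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oR}{\overline{R}}
\newcommand{\dq}{/^{L}}

\begin{document}
\title{Freeness of absolute integral closures modulo powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent regular domain of mixed characteristic. Bhatt showed that $R^+/p^n$ is flat over $R/p^n$. We prove that it is always a Mittag-Leffler module, and that it is projective when $R/p$ is $F$-finite. For $R$ complete local of dimension at least two, it is free exactly when the residue field is $F$-finite. For singular $R$ with $R/p$ $F$-finite, we show that Bhatt's Cohen--Macaulayness theorem, read as a formula for flat dimension, holds for projective dimension. The proofs use Beilinson's resolution on the projective line, Gabber's partial algebraization, almost purity, and the $p$-adic Riemann--Hilbert functor.
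\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime number. For a domain $R$, we write $R^+$ for its absolute integral closure, that is, its normalization in an algebraic closure of its fraction field. An $\Fp$-algebra is \emph{$F$-finite} if its Frobenius endomorphism is finite.

\subsection{Freeness of $R^+$}

Bhatt \cite[Theorem 1.1]{Bhatt} proved that $R^+/p^n$ is a Cohen--Macaulay $R/p^n$-module for every excellent domain $R$, extending the theorem of Hochster--Huneke \cite{HH} to mixed characteristic. When $R$ is regular, this says that $R^+/p^n$ is flat. Our main result replaces flat by free.

\begin{theorem}[see \S\ref{ss:end}]\label{thm:free}
Let $R$ be an excellent regular domain of characteristic $0$ with $R/p$ $F$-finite. Then $R^+/p^n$ is a projective $R/p^n$-module for all $n\geq1$. If $\Spec(R/p)$ is connected, then one family of elements of $R^+$ is a basis of $R^+/p^n$ for all $n$, so the $p$-adic completion of $R^+$ is the $p$-adic completion of a free $R$-module.
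\end{theorem}

For instance, $\mathbf{Z}_p[[x_1,\dots,x_d]]^+/p$ is a free $\Fp[[x_1,\dots,x_d]]$-module. For singular $R$, Bhatt's theorem can be read as a computation of the flat dimension of $R^+/p^n$ over a regular ring $\Lambda$ over which $R/p^n$ is finite. Theorem~\ref{thm:free} is deduced from the following improvement of that computation.

\begin{theorem}[see Theorem~\ref{thm:sheaves}, \S\ref{ss:end}]\label{thm:pd}
Let $R$ be an excellent domain of characteristic $0$ with $R/p$ nonzero and $F$-finite. Let $\Lambda\to R/p^n$ be a finite map from a regular ring, and let $e$ be the largest height of the contraction to $\Lambda$ of a minimal prime of $R/p^n$. Then $R^+/p^n$ has projective dimension $e$ over $\Lambda$.
\end{theorem}

For $n=1$ such a ring $\Lambda$ always exists, by \cite[Remark 13.6]{Gabber}. The case $e=0$ says that $R^+/p$ is projective over every Noether normalization of $R/p$.

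\subsection{Dropping $F$-finiteness}

By Raynaud--Gruson \cite{RG}, a module is projective exactly when it is flat, Mittag-Leffler, and a direct sum of countably generated modules. The second property needs no hypothesis beyond Bhatt's. The third does, and the hypothesis of Theorem~\ref{thm:free} is the optimal one for complete local rings.

\begin{theorem}[see Theorem~\ref{thm:ML}, Example~\ref{ex:sharp}]\label{thm:introML}
Let $R$ be an excellent regular domain of characteristic $0$.
\begin{enumerate}
\item The flat $R/p^n$-module $R^+/p^n$ is Mittag-Leffler for all $n\geq1$.
\item Suppose that $R$ is complete local of dimension $\geq2$, with residue field $k$ of characteristic $p$. Then $R^+/p$ is free over $R/p$ if and only if $[k:k^p]<\infty$.
\end{enumerate}
\end{theorem}

Part (1) implies that $\bigcap_\alpha I_\alpha R^+=(\bigcap_\alpha I_\alpha)R^+$ for every family of ideals $I_\alpha\subset R$ containing $p^n$; flatness gives this only for finite families. It also has a consequence for every excellent local domain of mixed characteristic: the quotients $R^+/(p^n,x_2,\dots,x_i)$ by partial systems of parameters are separated for the topology of the maximal ideal (Corollary~\ref{cor:separated}).

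\subsection{Remarks on the results}

\begin{remark}[What was known before?]
The extensions of Bhatt's theorem that we know, such as those to the $p$-adic completion \cite{BMP1} and to algebras over valuation rings \cite{Lyu2}, conclude with flatness or Cohen--Macaulayness. Over a complete local ring $(R,\m)$, the $\m$-adic completion of any flat module is Mittag-Leffler (see \cite{DET,AP}); this formal fact says nothing about the module before completion.

The Mittag-Leffler property is dual to the stabilization of the images of the trace maps from finite covers. In characteristic $p$, that stabilization is proved for $F$-finite rings by Blickle--Schwede--Tucker \cite{BST}, building on Smith \cite{Smith} and on work of Hochster--Yao. In mixed characteristic, the closest result is in \cite{BMP2}, where the images of traces from alterations are shown to stabilize, after a small perturbation, for rings of finite type over a DVR.

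One case of Theorem~\ref{thm:free} is easy. For a polynomial ring over a $p$-adic DVR, it follows from the graded theorem in \cite[\S6]{Bhatt}, since a flat nonnegatively graded module over a polynomial ring over an artinian local ring is free. Our concern is with rings, such as power series rings, that are not of finite type.
\end{remark}

\begin{remark}[Reduction modulo $p^n$ is needed]
If $R$ is regular and $\dim R[1/p]\geq3$, then $R^+$ need not even be flat over $R$, because of the usual trace obstruction at primes of residue characteristic $0$; see \cite[\S1.1]{Bhatt}.
\end{remark}

\begin{question}
For excellent regular rings that are not complete local, we do not determine exactly when $R^+/p$ is projective. If $R/p$ is regular, is this equivalent to the projectivity of the Frobenius pushforward of $R/p$?
\end{question}

\subsection{The main ingredients}

The starting point is Bhatt's theorem that finite covers kill the cohomology of proper maps modulo $p$. Applied to the projective line and combined with Beilinson's resolution of the diagonal \cite{Beilinson}, it shows that $R[x]^+/p^n$ is extended from an $R^+$-module (Lemma~\ref{lem:P1}).

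Gabber's partial algebraization \cite{ILO} makes one variable of a complete local ring polynomial. Lemma~\ref{lem:P1} then lets us move that variable into the residue field, which lowers the dimension. In this way we show that the top local cohomology of $R^+$ has no almost zero elements (Proposition~\ref{prop:NAZ}), a counterpart of Smith's theorem \cite{Smith}. Almost purity \cite{Andre,BS} then gives an honest descent statement for Galois stable submodules, from which Theorem~\ref{thm:introML}(1) follows.

This does not yet give projectivity, because $R^+/p$ is usually not countably generated. We need a transfinite filtration whose steps are countably generated and Mittag-Leffler, and the Mittag-Leffler property does not pass to flat quotients. We therefore enlarge the class of modules. Using the Riemann--Hilbert functor of Bhatt--Lurie and the Cousin filtration, we show that \emph{every} Cohen--Macaulay complex coming from an \'etale $\Fp$-sheaf is Mittag-Leffler (Propositions~\ref{prop:pervML} and \ref{prop:CMperv}). This step uses the absolute integral closures of all the closed subvarieties, singular or not. The filtration is then built on the \'etale side.

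\subsection{Notation and conventions}

\emph{Quotients:} For a module $M$, we write $M/f$ for $M/fM$, and $M\dq p$ for the cone of multiplication by $p$. A local domain has \emph{mixed characteristic} if it has characteristic $0$ and residue characteristic $p$.

\emph{Almost zero elements:} Let $0\neq g\in R^+$. An element of an $R^+$-module is \emph{$g$-almost zero} if it is killed by $\sqrt{gR^+}=\bigcup_r g^{1/r}R^+$. It is \emph{almost zero} if this holds for some $g\neq 0$. Replacing $g$ by a multiple, we may always take $g\in R$.

\emph{Conjugates:} For an $R$-module $N$ and $z\in N\otimes_RR^+$, we write $\langle z\rangle$ for the $R^+$-submodule generated by the conjugates of $z$ under $\mathrm{Aut}(R^+/R)$.

\emph{Derived categories:} These are understood as $\infty$-categories. A \emph{transfinite extension} of objects of a class is the colimit of a continuous well-ordered chain, starting at $0$, whose successive cones lie in the class.

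\section{Review of Mittag-Leffler modules and perfectoid rings}

This section collects the general results that we quote.

\subsection{Mittag-Leffler modules}

Let $A$ be a noetherian ring, and write an $A$-module $M$ as a filtered colimit of finitely generated modules $M_i$. Then $M$ is \emph{Mittag-Leffler} if, for every $A$-module $N$, the inverse system $\{\Hom(M_i,N)\}$ satisfies the Mittag-Leffler condition, meaning that the images in each term stabilize.

Suppose that $M$ is flat, $F$ is finitely generated, and $z\in F\otimes M$. A \emph{carrier} of $z$ is a submodule $F'\subset F$ with $z\in F'\otimes M$. By flatness, carriers are closed under finite intersections. We use the following facts; see \cite[Part II, \S2]{RG}, \cite[Commutative Algebra]{Stacks} and \cite{DET}.

\begin{itemize}
\item[(M1)] $M$ is Mittag-Leffler if and only if $M\otimes\prod N_\alpha\to\prod(M\otimes N_\alpha)$ is injective for all families of modules. The property passes to pure submodules and descends along faithfully flat ring maps.
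\item[(M2)] A flat module $M$ is Mittag-Leffler if and only if every $z$ as above has a smallest carrier. In particular, products of flat Mittag-Leffler modules are flat and Mittag-Leffler.
\item[(M3)] A countably generated flat Mittag-Leffler module is projective. Every countable subset of a Mittag-Leffler module lies in a countably generated pure submodule.
\item[(M4)] If $(A,\m)$ is complete local, then a flat module $M$ is Mittag-Leffler if and only if $N\otimes M$ is $\m$-adically separated for all finitely generated $N$.
\end{itemize}
Here (M4) follows from (M2). One direction is Krull's intersection theorem. For the other, if $F_0$ is the intersection of all carriers, then each $F_0+\m^jF$ contains a carrier by Chevalley's lemma.

\subsection{Absolute integral closures and perfectoid rings}

\begin{theorem}[Bhatt]\label{thm:Bhatt}
Let $R$ be a noetherian domain, of characteristic $0$ in parts (2) and (3).
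\begin{enumerate}
\item If $R$ is excellent and $\p\ni p$ is a prime, then $H^i_\p(R_\p^+)=0$ for $i<\hgt\p$.
\item If $R$ is excellent and regular, then $R^+/p^n$ is faithfully flat over $R/p^n$.
\item If $Y$ is an absolute integral closure of $\mathbf{P}^1_R$, then $R\Gamma(Y,\cO_Y/p^n)=R^+/p^n$.
\item The $p$-adic completion of $R^+$ is perfectoid. If $j$ is the inclusion of the generic point of $\Spec R^+$, then $\Fp=Rj_*\Fp$ in the \'etale topology.
\end{enumerate}
\end{theorem}

These are contained in Theorems 5.1, 5.16 and 3.12, Lemma 4.20 and Proposition 3.10 of \cite{Bhatt}. In characteristic $p$, part (1) is due to \cite{HH}. We also need the following facts about perfectoid rings. Here $C_\pfd$ denotes the perfectoidization of the $p$-completion of $C$.

\begin{itemize}
\item[(P1)] Perfectoid rings are reduced, and are closed under $p$-completed tensor products. If elements $a_1,\dots,a_r$ of a perfectoid ring $B$ have compatible $p$-power roots, then the $(a_1,\dots,a_r)$-adic completion of $B$ and the $p$-adic completion of $B/(a_1^{1/p^\infty},\dots,a_r^{1/p^\infty})$ are perfectoid \cite[\S2.1]{CS}.
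\item[(P2)] If $C$ is integral over a perfectoid ring, then $C_\pfd$ is a perfectoid ring. If $C$ is semiperfectoid, then $C\to C_\pfd$ is surjective. Perfectoidization satisfies descent for arc covers \cite[Theorems 10.11 and 7.4, \S8.2]{BS}.
\item[(P3)] Let $B$ be perfectoid, $f\in B$, and $I=\ker(B\to(B/f)_\pfd)$. Let $C$ be a finite, finitely presented $B$-algebra with an action of a finite group $G$ that makes $C[1/f]$ a $G$-Galois cover of $B[1/f]$. Put $T=C_\pfd$. Then the kernels and cokernels of $B\to T^G$ and $T\widehat\otimes_BT\to\prod_GT$ are killed by $I$ \cite[Theorem 10.9]{BS}.
\end{itemize}

\subsection{The Riemann--Hilbert functor}

The next result is due to Bhatt--Lurie. We quote it from \cite[Theorem 3.4, Remarks 3.5 and 3.6]{Bhatt}; see also \cite[Theorem 4.2]{BMP2}. It is used only in \S\ref{sec:proj}, and we do not need its compatibility with duality or perversity.

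\begin{theorem}\label{thm:RH}
For algebras $C$ over a fixed perfectoid ring, there are exact colimit preserving functors
\[\RH_C:D(\Spec C,\Fp)\to D(C_\pfd\dq p)\]
that carry $\Fp$ to $C_\pfd\dq p$, and that commute with pushforward along finite maps and with pullback along arbitrary maps.
\end{theorem}

\section{Adjoining a variable}

In this section we describe $R[x]^+$ modulo $p^n$, and deduce a purity statement for regular ring maps.

\begin{lemma}[Splitting on the projective line]\label{lem:P1}
Let $R$ be a noetherian domain of characteristic $0$, let $P=R[x]$, and regard $R^+$ as a subring of $P^+$. Then $R^+[x]/p^n\to P^+/p^n$ is a split injection of $R^+[x]$-modules. Moreover, $P^+/p^n\simeq L[x]$ as an $R^+[x]$-module, for some $R^+$-module $L$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $\mathbf{P}^1_R$ in the fraction field of $P^+$, and let $F$ be the pushforward of $\cO_Y/p^n$ to $\mathbf{P}^1_{R^+}$. Then $R\Gamma(F)=R^+/p^n$ by Theorem~\ref{thm:Bhatt}(3). The resolution of the diagonal by $\cO(-1)\boxtimes\cO(-1)\to\cO$ gives an exact triangle
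\[R\Gamma(F(-1))\otimes_{R^+}\cO(-1)\xrightarrow{u_0\otimes X_1-u_1\otimes X_0}R\Gamma(F)\otimes_{R^+}\cO\to F,\]
where $u_i:R\Gamma(F(-1))\to R\Gamma(F)$ is multiplication by the coordinate $X_i$.

Since $R^+$ is absolutely integrally closed, the section $X_i=0$ of $\mathbf{P}^1_{R^+}$ lifts to a map $\Spec R^+\to Y$. Restriction along this lift is an isomorphism $R\Gamma(F)\to R^+/p^n$, and its composite with $u_i$ is zero. So $u_i=0$ in $D(R^+)$, and the triangle splits:
\[F\simeq(R^+/p^n\otimes\cO)\oplus(H^1(F(-1))\otimes\cO(-1)).\]
Now restrict to the affine line.
\end{proof}

The use of Popescu's theorem in the next proof follows \cite{Smith} and \cite[Theorem 5.1]{Bhatt}. For related results in equal characteristic, see \cite{Lyu1}.

\begin{proposition}[Regular base change]\label{prop:bc}
Let $R\to R'$ be a regular map of noetherian rings, with $R$ a domain of characteristic $0$. Let $N$ be a $p$-power torsion $R'$-module. Then the map
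\[N\otimes_RR^+\to\prod_{(Q,\iota)}N\otimes_{R'}(R'/Q)^+\]
is injective, where $Q$ runs over the minimal primes of $R'$, and $\iota$ over the $R$-embeddings $R^+\to(R'/Q)^+$.
\end{proposition}

\begin{proof}
An element $z$ of the kernel comes from $N\otimes_RS$ for some finite extension $S\subset R^+$. By flatness, every irreducible component of $\Spec(S\otimes_RR')$ dominates $\Spec S$, and hence also dominates a component of $\Spec R'$. So its coordinate ring embeds in some $(R'/Q)^+$, compatibly with some $\iota$. Thus $z$ dies in $N\otimes_{R'}T$ for a finite surjective map $\Spec T\to\Spec(S\otimes_RR')$. After base change to $S$, we may assume that $S=R$ and $z\in N$. We may also assume that $N$ is finitely generated, and so killed by some $p^n$.

By Popescu's theorem \cite[Tag 07GC]{Stacks}, the data $(N,z,T)$ descend to a smooth $R$-algebra. Working Zariski locally, we may thus assume that $R'$ is \'etale over $P=R[x_1,\dots,x_m]$. The ring $P^+\otimes_PR'$ is \'etale over $P^+$, so it is a finite product of absolutely integrally closed domains. It therefore receives an $R'$-algebra map from $T$, and $z$ dies in $N\otimes_PP^+$. By $m$ applications of Lemma~\ref{lem:P1}, the map
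\[N\otimes_RR^+=N\otimes_PR^+[x_1,\dots,x_m]\to N\otimes_PP^+\]
is injective. Hence $z=0$ in $N\otimes_RR^+$.
\end{proof}

\section{From almost descent to descent}

We first use almost purity to descend Galois stable submodules, up to almost zero elements, to a tower of regular rings (\S\ref{ss:descent}). We then show that the almost zero elements vanish (\S\ref{ss:NAZ}).

\subsection{Almost Galois descent}\label{ss:descent}

In this subsection, $(A,\m,k)$ is an excellent regular local ring of mixed characteristic and dimension $d$. The following construction is standard; compare \cite[\S3.1]{CS}.

\begin{construction}[A regular tower]\label{con:tower}
Choose a regular system of parameters $x_1,\dots,x_d$, and lifts $u_i\in A$ of a $p$-basis of $k$. Let $A_\infty\subset A^+$ be generated over $A$ by compatible $p$-power roots of the $x_j$ and the $u_i$. The $p^r$-th roots of all the $x_j$ and of finitely many $u_i$ generate a finite free local $A$-algebra with maximal ideal $(x_1^{1/p^r},\dots,x_d^{1/p^r})$, which is therefore regular. We call these rings the \emph{finite levels} of $A_\infty$. The $A$-module $A_\infty$ is free. By Theorem~\ref{thm:Bhatt}(2) for the finite levels, we have $N\otimes_AA_\infty\subset N\otimes_AA^+$ whenever $N$ is $p$-power torsion.

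Write $\widehat A=C[[x_1,\dots,x_d]]/(p-\phi)$, where $C$ is a Cohen ring containing the $u_i$ and $\phi\in(x_1,\dots,x_d)$. The $\m$-adic completion of $A_\infty$ is the quotient of the $(p,x_1,\dots,x_d)$-adic completion of $W(k^{1/p^\infty})[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}]$ by the distinguished element $p-\phi$. It is therefore perfectoid. If $A$ is complete and $k$ is perfect, then the $p$-adic completion of $A_\infty$ is perfectoid as well, by the same argument applied to $\bigcup_rW(k)[[x_1^{1/p^r},\dots,x_d^{1/p^r}]]$.
\end{construction}

\begin{lemma}[Almost descent to the tower]\label{lem:descent}
Let $N$ be an $A$-module. Assume either that $\m^nN=0$, or that $p^nN=0$ and $A$ is complete with perfect residue field. Let $S\subset A^+$ be a finite extension and $0\neq f\in A$, with $S[1/f]$ \'etale over $A$. If $z\in N\otimes_AA^+$ comes from $N\otimes_AS$, then
\[\sqrt{fA^+}\cdot z\ \subset\ A^+\cdot\big(\langle z\rangle\cap(N\otimes_AA_\infty)\big).\]
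\end{lemma}

\begin{proof}
We may assume that $S$ is normal and generically Galois with group $G$. Let $B$ and $D$ be the completions of $A_\infty$ and $A^+$, taken $\m$-adically in the first case and $p$-adically in the second. Both are perfectoid, and we have $N\otimes B=N\otimes A_\infty$ and $N\otimes D=N\otimes A^+$. Put $T=(S\otimes_AB)_\pfd$, which maps to $D$, and let $I\subset B$ be as in (P3).

Let $c,c'\in I$. By (P3), there are finitely many $a_i,s_i\in T$ such that $\sum_ia_i\sigma(s_i)$ is congruent modulo $p^n$ to $c$ for $\sigma=1$, and to $0$ for the other $\sigma\in G$. Lift $z$ to $N\otimes S$ and put
\[b_i=c'\sum_{\sigma\in G}\sigma(s_i)\sigma(z)\in N\otimes T.\]
Since $c'T^G$ lies in the image of $B$, the element $b_i$ comes from $N\otimes B$. Its image in $N\otimes D$ lies in $\langle z\rangle$, and $\sum_ia_ib_i=cc'z$. So the right side of the lemma contains $(I^2,p^n)D\cdot z$.

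The ring $D\widehat\otimes_B(B/f)_\pfd$ is reduced by (P1), and $f$ vanishes in it. Modulo $p^n$ it is $D/(I,p^n)$, by (P2). Hence $f^{1/r}\in(I,p^n)D$ and $f^{2/r}\in(I^2,p^n)D$ for all $r$.
\end{proof}

The idea that a discriminant serves as a test element in mixed characteristic appears in \cite{MSTWW}. We need it in the following form.

\begin{lemma}[Discriminants are test elements]\label{lem:test}
Let $S$ and $f$ be as in Lemma~\ref{lem:descent}. If $\eta\in H^d_\m(A^+)$ is almost zero and comes from $H^d_\m(S)$, then $\eta$ is $f$-almost zero.
\end{lemma}

\begin{proof}
The class $\eta$ comes from $N\otimes S$ for a finite length submodule $N\subset H^d_\m(A)$, and $N\otimes A^+\subset H^d_\m(A^+)$ by flatness. Suppose that $\eta$ is $g$-almost zero, with $0\neq g\in A$. Then so is every element of $\langle\eta\rangle$. By Lemma~\ref{lem:descent}, it is enough to show that a $g$-almost zero element $b\in N\otimes A_1$ vanishes, for every finite level $A_1$.

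Let $J\subset A_1$ be the annihilator of $b$. By Theorem~\ref{thm:Bhatt}(2), its annihilator in $A^+$ is $JA^+$. Thus $g^{1/r}\in JA^+$, and so $g\in J^rA^+\cap A_1=J^r$ for all $r$. This forces $J=A_1$.
\end{proof}

\subsection{Vanishing of almost zero elements}\label{ss:NAZ}

\begin{proposition}\label{prop:NAZ}
Let $(R,\m)$ be an excellent local domain of mixed characteristic and dimension $d$. Then every almost zero element of $H^d_\m(R^+)$ is zero.
\end{proposition}

\begin{proof}
We use induction on $d$. Suppose that $\eta\neq0$ is almost zero. Applying Proposition~\ref{prop:bc} to $R'=\widehat R$ and $N=H^d_\m(R)$, we may assume that $R$ is complete. If $d=1$, then $R^+$ is a valuation ring of rank one and $H^1_\m(R^+)=R^+[1/p]/R^+$, which has no such element. So let $d\geq2$.

Passing to a finite extension, we may assume that $R$ is normal and that $\eta$ comes from $H^d_\m(R)$. We now use the Cohen--Gabber theorem \cite[Exp.~IV, Th\'eor\`eme 4.2.2]{ILO}. It says that, after a further finite normal extension, $R$ is finite over a subring $A=V[[t_1,\dots,t_{d-1}]]$ and \'etale over the prime $\pi A$, where $V$ is a complete DVR with uniformizer $\pi$. Choose a nonunit $f\in A\setminus\pi A$ with $R[1/f]$ \'etale over $A$. After changing coordinates and multiplying by a unit, $f$ is a Weierstrass polynomial in $x=t_{d-1}$ over $A_0=V[[t_1,\dots,t_{d-2}]]$. Let $\m_0$ be the maximal ideal of $A_0$.

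\emph{Step 1: $\eta$ is $h$-almost zero for some nonzero $h\in A_0$.} Choose $A'$ and $f'$ as in Lemma~\ref{lem:bertini} below. Applying Lemma~\ref{lem:test} over $A$ and over $A'$, we see that $\eta$ is both $f$-almost zero and $f'$-almost zero. The ring $R/(f,f')$ is finite over $A_0$ and has dimension at most $d-2<\dim A_0$. So $(f,f')R$ contains a nonzero $h\in A_0$. The $p$-adic completion of $R^+/(f^{1/p^\infty},(f')^{1/p^\infty})$ is reduced by (P1). Hence $h^{1/r}\in(f^{1/p^\infty},(f')^{1/p^\infty},p^n)R^+$ for all $r$ and $n$. As $\eta$ is killed by a power of $p$, it is $h$-almost zero.

\emph{Step 2: algebraizing $x$.} Let $P=A_0[x]$, and let $P^{\mathrm{hen}}$ be its henselization at $(\m_0,x)$. By Weierstrass division, $A$ is the $f$-adic completion of $P^{\mathrm{hen}}$. By \cite[Th\'eor\`eme 5]{Elkik}, the finite \'etale $A[1/f]$-algebra $R[1/f]$ descends to $P^{\mathrm{hen}}[1/f]$. The normalization of $P^{\mathrm{hen}}$ in the descended algebra is finite. Its base change to $A$ is normal, since $P^{\mathrm{hen}}\to A$ is regular, and so equals $R$. Descending to an \'etale neighbourhood and applying Zariski's main theorem, we find a finite normal extension $S$ of $P$, a maximal ideal $\n$ of $S$ over $(\m_0,x)$, and a $P$-isomorphism $\widehat{S_\n}\simeq R$.

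Since $H^d_\n(S)=H^d_\m(R)$, a lift of $\eta$ to this group defines a nonzero class $\eta'\in H^d_\n(S^+)$. Every $S$-embedding $S^+\to R^+$ sends $\eta'$ to $\eta$, and thus kills $h^{1/r}\eta'$. By Proposition~\ref{prop:bc} for $S_\n\to R$, the class $\eta'$ is $h$-almost zero. The $P^+$-module $H^d_\n(S^+)$ is a direct summand of $H^d_{(\m_0,x)}(P^+)$. After multiplying $\eta'$ by a power of $p$, we get a nonzero $h$-almost zero element of
\[H^d_{(\m_0,x)}(P^+)[p]=H^{d-1}_{(\m_0,x)}(P^+/p),\]
where the equality comes from Theorem~\ref{thm:Bhatt}(1).

\emph{Step 3: lowering the dimension.} Write $P^+/p=L[x]$ as in Lemma~\ref{lem:P1}, and put $H=H^{d-2}_{\m_0}(L)$. As an $A_0^+$-module, $H^{d-1}_{(\m_0,x)}(P^+/p)$ is a direct sum of copies of $H$. So $H$ contains a nonzero element killed by all the $h^{1/r}\in A_0^+$. Let $\p=\m_0P$. Since $A_0\to P_\p$ is faithfully flat, $H$ embeds $A_0^+$-linearly in
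\[H\otimes_{A_0}P_\p=H^{d-2}_\p(P_\p^+/p)=H^{d-1}_\p(P_\p^+)[p].\]
As $\dim P_\p=d-1$, this contradicts the induction hypothesis.
\end{proof}

Step 1 relied on the next lemma. Much more general statements of this kind are proved by Heitmann \cite{Heitmann}.

\begin{lemma}[Moving the discriminant]\label{lem:bertini}
Let $V$ be a complete DVR of mixed characteristic with uniformizer $\pi$. Let $R$ be a finite normal extension of $A=V[[t_1,\dots,t_{d-1}]]$, and let $f\in A\setminus\pi A$ be a nonunit. Then $R$ is finite over a subring $A'=V[[t'_1,\dots,t'_{d-1}]]$ containing an element $f'$ such that $R[1/f']$ is \'etale over $A'$, and no height one prime of $R$ contains both $f$ and $f'$.
\end{lemma}

\begin{proof}
No height one prime of $R$ contains both $f$ and $p$. So we can choose $a\in R$ with valuation $1$ at the height one primes containing $f$, and valuation $0$ at those containing $p$. Put $b=pf^2$. The element $a/b$ has a pole at a prime not containing $p$, so it is transcendental over $V[1/p]$. Hence it is not killed by all the $\partial/\partial t_i$; otherwise its minimal polynomial over the fraction field of $A$ would have constant coefficients. Clearing denominators gives a derivation $\partial$ of $R$ with $w=b\,\partial a-a\,\partial b\neq0$.

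Suppose that $\lambda\in\mathbf{Z}$, and that $a+\lambda b$ has valuation $\geq2$ at a height one prime $\q$. Then $b\notin\q$ and $w\in\q$. There are finitely many such $\q$, and each occurs for at most one $\lambda$. So for some $\lambda$, the element $t'_1=a+\lambda b$ has valuation $\leq1$ at every height one prime. Extend $\pi,t'_1$ to a system of parameters $\pi,t'_1,\dots,t'_{d-1}$, and define $A'$ accordingly. The prime $t'_1A'$ has residue characteristic $0$, so $R$ is \'etale over it. We can therefore take $f'\in A'\setminus t'_1A'$. A height one prime containing $f$ contracts to $t'_1A'$, and so does not contain $f'$.
\end{proof}

\begin{corollary}[Descent to the tower]\label{cor:descent}
Let $(A,\m,k)$ be an excellent regular local ring of mixed characteristic.
\begin{enumerate}
\item If $N$ is a finitely generated $A/p^n$-module, then $N\otimes_AA^+$ has no nonzero almost zero element.
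\item Let $W$ be a finite dimensional $k$-vector space, and suppose that $z\in W\otimes_AA^+$ has no proper carrier. Then there are a finite level $A_1$ and finitely many $b_j\in\langle z\rangle\cap(W\otimes_AA_1)$ whose coordinates in an $A$-basis of $A_1$ span $W$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): The functor $-\otimes_AA^+$ is exact on $p$-power torsion modules. So we may assume that $N=A/\p$. This module embeds in $H^{\hgt\p}_\p(A_\p)$, and Proposition~\ref{prop:NAZ} applies.

(2): Let $W'$ be spanned by the coordinates of all elements of $\langle z\rangle\cap(W\otimes A_\infty)$. By Lemma~\ref{lem:descent}, the image of $z$ in $(W/W')\otimes A^+$ is almost zero. By (1), $W'$ is a carrier of $z$, so $W'=W$.
\end{proof}

\section{The Mittag-Leffler property}

In this section we prove Theorem~\ref{thm:introML}(1), and then draw two consequences for singular rings.

\begin{theorem}[$R^+/p^n$ is Mittag-Leffler]\label{thm:ML}
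Let $A$ be an excellent regular domain of characteristic $0$. Then $A^+/p^n$ is a Mittag-Leffler $A/p^n$-module.
\end{theorem}

\begin{proof}
\emph{Step 1: $(A,\m,k)$ is complete local and $k$ is perfect.} Let $N$ be a finitely generated $A/p^n$-module, and put $\mathfrak{a}=\bigcap_j\m^j(N\otimes A^+)$. By (M4), we must show that $\mathfrak{a}=0$. For each $j$, the module $(N/\m^jN)\otimes A_\infty$ injects into $(N/\m^jN)\otimes A^+$. Since $A_\infty$ is free, it follows that
\[\mathfrak{a}\cap(N\otimes A_\infty)=\bigcap_j\m^j(N\otimes A_\infty)=0.\]
If $z\in\mathfrak{a}$, then $\langle z\rangle\subset\mathfrak{a}$. So $z$ is almost zero by Lemma~\ref{lem:descent}, and $z=0$ by Corollary~\ref{cor:descent}(1).

\emph{Step 2: $A$ is complete local.} Choose a flat local map $A\to E$ to a complete regular local ring with perfect residue field, and extend it to $A^+\to E^+$. Define $\mathfrak{a}$ as before. By Step 1, it dies in $N\otimes_AE^+$.

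Suppose that $\mathfrak{a}\neq0$, and choose $z\in\mathfrak{a}$ whose annihilator in $A$ is a prime $\p$. By flatness, $z$ gives a nonzero element of $N_\p[\p]\otimes A^+$. Let $W\subset N_\p[\p]$ be its smallest carrier over $A_\p$. Corollary~\ref{cor:descent}(2) for $A_\p$ gives a finite level $A_1$ over $A_\p$ and a nonzero $b\in\langle z\rangle\cap(W\otimes A_1)$. This element dies in $N_\p\otimes_AE^+$. Since $E^+/p^n$ is flat over $A/p^n$, it already dies in $W\otimes_AE^+$.

On the other hand, $(E^+/p)_\p$ is faithfully flat over $A_\p/p$, and $A_1$ is regular local and finite over $A_\p$. Flatness modulo $p$ over a regular ring is detected by local cohomology \cite[Lemma 2.9]{Bhatt}, so $(E^+/p)_\p$ is also faithfully flat over $A_1/p$. Hence $W\otimes A_1\to W\otimes E^+$ is injective, a contradiction.

\emph{Step 3: $A$ is local.} Let $N$ be a finitely generated $\widehat A/p^n$-module. By Proposition~\ref{prop:bc} and Step 2, $N\otimes_AA^+$ is $\m$-adically separated. So $A^+\otimes_A\widehat A/p^n$ is Mittag-Leffler by (M4), and we conclude by faithfully flat descent.

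\emph{Step 4: the general case.} Let $F$ be a finitely generated $A/p^n$-module, and let $z\in F\otimes A^+$. Fix a prime $\p\ni p$. By Step 3, $z$ has a smallest carrier in $F_\p$. Its preimage $F'\subset F$ is a carrier of $z$, by flatness. We claim that $F'_\q$ is the smallest carrier in $F_\q$ for all $\q$ in a nonempty open subset of $V(\p)$. Given this, noetherian induction produces finitely many carriers such that, at each prime, one of them is the smallest. Their intersection is then the smallest carrier in $F$, and (M2) applies.

By Nakayama's lemma, $F'_\q$ is the smallest carrier exactly when the image of $z$ has no proper carrier in $F'\otimes k(\q)$. Apply Corollary~\ref{cor:descent}(2) to $A_\p$ and $W=F'\otimes k(\p)$. After inverting an element of $A\setminus\p$, its output spreads out as follows. The ring $A_1\subset A^+$ is finite free over $A$, and it is regular, because the regular locus of an excellent ring is open. The elements $b_j\in(F'/\p F')\otimes A_1$ lie in the span of the conjugates of $z$, and their coordinates generate $F'/\p F'$.

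Now let $\q\supset\p$, and let $U$ be a quotient of $F'\otimes k(\q)$ such that $z$ dies in $U\otimes A^+$. Then all conjugates of $z$ die there, and so do the $b_j$. Since $A_1$ is regular, $U\otimes A_1\to U\otimes A^+$ is injective. So the coordinates of the $b_j$ vanish in $U$, and $U=0$. This proves the claim.
\end{proof}

\begin{corollary}[Separatedness modulo parameters]\label{cor:separated}
Let $(R,\m)$ be an excellent local domain of mixed characteristic, with system of parameters $p,x_2,\dots,x_d$. Then $R^+/(p^n,x_2,\dots,x_i)$ is $\m$-adically separated for all $n$ and $i$.
\end{corollary}

\begin{proof}
The ring $\widehat R$ is equidimensional, and finite over $A=C[[x_2,\dots,x_d]]$ for a Cohen ring $C$. By Proposition~\ref{prop:bc}, the module in question embeds in a product of copies of $A^+/(p^n,x_2,\dots,x_i)$. This is separated by Theorem~\ref{thm:ML} and (M4).
\end{proof}

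\begin{proposition}[Stabilization of traces]\label{prop:trace}
Let $R$ be an excellent domain of characteristic $0$ with $R/p$ $F$-finite. Let $\omega^\bullet$ be a dualizing complex of $R/p$ that lies in degree $0$ at all generic points, and put $\omega=H^0(\omega^\bullet)$. Then the inverse system $\{\Hom_R(S/p,\omega)\}$, indexed by the finite extensions $S\subset R^+$, satisfies the Mittag-Leffler condition.
\end{proposition}

\begin{proof}
Fix a prime $\p\ni p$, of height $h$. By noetherian induction, it is enough to prove the assertion after base change to a flat $R$-algebra $R'$ whose spectrum covers a nonempty open subset of $V(\p)$. Inverting an element outside $\p$, we may assume that $D=R/\p$ is regular and that $\p=\sqrt{(p,y_2,\dots,y_h)}$. Let $R'$ be the $\p$-adic completion of $R$. The map $R\to R'$ is regular by excellence.

As $D$ is regular and $F$-finite, $L_{D/\Fp}$ is a finite projective module. By deformation theory, $D$ lifts to a $p$-complete $p$-torsionfree ring $C$, and $C\to D$ lifts to $C\to R'$. Then $R'$ is finite over the regular domain $A=C[[y_2,\dots,y_h]]$. This ring is excellent by Gabber's theorem that quasi-excellence lifts from $A/I$ to an $I$-adically complete noetherian ring $A$ \cite{KS}. Each maximal ideal $\q$ of $R'$ contains $\p$. The completion of $R'_\q$ is that of $R_\q$, so $R'_\q$ is equidimensional of dimension $h+\dim D_\q=\dim A_{\q\cap A}$. Hence every minimal prime $Q$ of $R'$ contracts to $0$ in $A$, and $(R'/Q)^+\simeq A^+$.

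By Proposition~\ref{prop:bc}, $R^+\otimes_RR'/p$ is thus a pure $A/p$-submodule of a product of copies of $A^+/p$. It is Mittag-Leffler by Theorem~\ref{thm:ML}, (M2) and (M1). So the system
\[\Hom_{A}(S\otimes_RR'/p,A/p)=\Hom_{R'}(S\otimes_RR'/p,\omega'),\qquad\omega'=\Hom_A(R'/p,A/p),\]
satisfies the Mittag-Leffler condition. Finally, $\omega^\bullet\otimes_RR'$ and $\RHom_{A/p}(R'/p,A/p)$ are dualizing complexes on the connected scheme $\Spec(R'/p)$, and both start in degree $0$. So $\omega'$ and $\omega\otimes_RR'$ differ by a line bundle.
\end{proof}

\section{From Mittag-Leffler to projective}\label{sec:proj}

In this section we prove Theorems~\ref{thm:free} and \ref{thm:pd}. We extend the Mittag-Leffler property to complexes in \S\ref{ss:complexes}, and verify it for complexes of \'etale origin in \S\ref{ss:sheaves}. The filtration by countably generated pieces is built in \S\ref{ss:end}.

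\begin{notation}\label{not:setup}
Let $R$ be an excellent domain of characteristic $0$ with $p$ in its Jacobson radical. Assume that $\oR=R/p$ is $F$-finite with connected spectrum. Then $\dim R<\infty$ by \cite{Kunz}. Fix a finite map $\Lambda\to\oR$ from a regular ring. There is an integer $e$ such that
\begin{equation}\label{eq:height}
\hgt(y\cap\Lambda)=e+\dim\oR_y\quad\text{for all }y\in\Spec\oR.
\end{equation}
Indeed, $\oR_y$ is equidimensional, so by the dimension formula $\hgt(y\cap\Lambda)-\dim\oR_y=\hgt(y_0\cap\Lambda)$ for every minimal prime $y_0\subset y$. The left side is therefore locally constant. For $x\in\Spec R$, we write $\hgt x$ for its height in $R$.
\end{notation}

\subsection{Mittag-Leffler complexes}\label{ss:complexes}

Following \cite[Definition 2.1]{Bhatt}, call $K\in D^+(\oR)$ \emph{CM} if $R\Gamma_y(K_y)\in D^{\geq\dim\oR_y}$ for all $y\in\Spec\oR$. This is equivalent to
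\begin{equation}\label{eq:tor}
K\otimes^L_\Lambda N\in D^{\geq-e}\quad\text{for all $\Lambda$-modules }N.
\end{equation}
Indeed, by \eqref{eq:height}, $K$ is CM exactly when $R\Gamma_\rr(K_\rr)\in D^{\geq\hgt\rr-e}$ for all primes $\rr$ of $\Lambda$. This follows from \eqref{eq:tor} with $N=H^{\hgt\rr}_\rr(\Lambda_\rr)$. Conversely, it implies that $R\Gamma_\rr((K\otimes^L_\Lambda N)_\rr)\in D^{\geq-e}$, as $\Lambda_\rr$ has global dimension $\hgt\rr$. Taking $\rr$ associated to the lowest cohomology module of $K\otimes^L_\Lambda N$ gives \eqref{eq:tor}.

\begin{definition}
For a CM complex $K$, let $T_K$ be the left exact functor $N\mapsto H^{-e}(K\otimes^L_\Lambda N)$. We call $K$ \emph{ML} if it is CM and $T_K(\prod N_\alpha)\to\prod T_K(N_\alpha)$ is injective for all families of $\Lambda$-modules.
\end{definition}

\begin{lemma}[Producing ML complexes]\label{lem:closure}
\leavevmode
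\begin{enumerate}
\item If $K\to K''$ is a map from an ML complex to a CM complex, then its fibre is ML.
\item ML complexes are closed under transfinite extensions, and in particular under extensions and direct sums.
\item For every $x\in\Spec R$, the complex $((R/x)^+\dq p)[-\hgt x]$ is ML.
\end{enumerate}
\end{lemma}

\begin{proof}
CM complexes are closed under fibres, extensions and filtered colimits. A triangle $K'\to K\to K''$ of CM complexes gives an exact sequence $0\to T_{K'}\to T_K\to T_{K''}$. This proves (1), and the successor step of (2). At a limit step, the functor $T$ is the increasing union of the earlier ones, so the injectivity persists.

For (3), let $c=\hgt x$. If $p\notin x$, put $M_S=S/p$ and $c'=c$, where $S$ runs over the finite extensions of $R/x$ in $(R/x)^+$. If $p\in x$, put $M_S=S$ and $c'=c-1$. Let $M=\colim M_S$ and $K=M[-c']$. The complex in (3) is $K$ in the first case, and an extension of $K[-1]$ by $K$ in the second. So it is enough to show that $K$ is ML. It is CM by Theorem~\ref{thm:Bhatt}(1).

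Put $\omega_S=\Ext^{e+c'}_\Lambda(M_S,\Lambda)$. The natural map
\[T_K(N)=\Tor^\Lambda_{e+c'}(M,N)\to\colim_S\Hom_\Lambda(\omega_S,N)\]
is bijective for injective $N$. Both sides are left exact, so it is always bijective. The system $\{\omega_S\}$ satisfies the Mittag-Leffler condition. If $p\notin x$, this is Proposition~\ref{prop:trace} for $R/x$. If $p\in x$, then $\omega_S$ is a canonical module of the $F$-finite domain $S$, and the image of the trace from any sufficiently large finite extension is the parameter test module \cite[Theorem 3.2]{BST}. Replacing $\omega_S$ by the stable image $\tau_S$, we see that $T_K$ is the directed union of its subfunctors $\Hom_\Lambda(\tau_S,-)$. These commute with products, so $K$ is ML.
\end{proof}

\subsection{Complexes coming from \'etale sheaves}\label{ss:sheaves}

Choose finitely many elements of $R$ that generate $\oR$ over its subring of $p$-th powers. Let $R_\infty\subset R^+$ be generated over $R$ by compatible $p$-power roots of these elements and of $p$. Then $R_\infty$ is a countably generated $R$-module, and Frobenius is surjective on $R_\infty/p$. Its $p$-adic completion $\widehat{R}_\infty$ is an algebra over the perfectoid ring $\mathbf{Z}_p[p^{1/p^\infty}]^\wedge$, and so is semiperfectoid.

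Put $X=\Spec R_\infty$. Pulling back to $\widehat{R}_\infty$ and applying Theorem~\ref{thm:RH} gives a functor
\[\RH:D(X,\Fp)\to D(\oR).\]
For an integral map $f:\Spec C\to X$, we have $\RH(f_*\Fp)=C_\pfd\dq p$. Call a sheaf on $X$ \emph{countable} if it is generated by countably many sections over affine \'etale $X$-schemes.

\begin{lemma}[The size of $\RH$]\label{lem:size}
For every sheaf $\cF$ on $X$, we have $\RH(\cF)\in D^{[-1,0]}$. If $\cF$ is countable, then the cohomology modules of $\RH(\cF)$ are countably generated.
\end{lemma}

\begin{proof}
Every sheaf is a filtered colimit of constructible sheaves. Since $X$ is a countable limit of noetherian schemes, on which quotients of constructible sheaves are constructible, a countable sheaf is a countable such colimit. So we may assume that $\cF$ is constructible. By stratification, the method of the trace \cite[Tag 0A3R]{Stacks} and Zariski's main theorem, $\cF$ is built by extensions and direct summands from sheaves $f_*j_!\Fp$. Here $f:\Spec C\to X$ is finite, and $j$ is the open complement of some $\Spec(C/J)$. The image of such a sheaf under $\RH$ is the fibre of $C_\pfd\dq p\to(C/J)_\pfd\dq p$. It lies in $D^{[-1,0]}$, because $C_\pfd\to(C/J)_\pfd$ is a surjection of rings by (P2).

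It remains to see that $C_\pfd\dq p$ has countably generated cohomology when $C$ is finite over $R_\infty$. Let $C'$ be obtained by formally adjoining compatible $p$-power roots of a finite set of generators of $C$. Each term of the \v{C}ech nerve of $C\to C'$ is countably generated over $R$, and has surjective Frobenius modulo $p$. If $E$ is the perfectoidization of such a term, then $E/p$ is countably generated by (P2). So is $E[p]$, which injects into $E/p$ as $E$ is reduced. We conclude by descent.
\end{proof}

For $x\in\Spec R$, let $X_{(x)}=X\times_R\Spec R_x$, and let $j_x:X_x\to X$ be the inclusion of the fibre over $x$. For $\cF\in D^+(X,\Fp)$, define $j_x^!\cF$ by restricting to $X_{(x)}$ and taking the derived sections with support in $X_x$. We say that $\cF$ satisfies the \emph{cosupport condition} if $j_x^!\cF\in D^{\geq\hgt x}$ for all $x$. Up to a shift, this is one half of the definition of perversity in \cite{Gabber}.

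\begin{proposition}[The cosupport condition implies ML]\label{prop:pervML}
If $\cF\in D^+(X,\Fp)$ satisfies the cosupport condition, then $\RH(\cF)$ is ML.
\end{proposition}

\begin{proof}
Filter $\cF$ by the codimension in $\Spec R$ of the support. This Cousin filtration is finite, and its $c$-th graded piece is $\bigoplus_{\hgt x=c}Rj_{x*}j_x^!\cF$. By Lemma~\ref{lem:closure}(2), it is enough to fix $x$ and to show that
\[K(V):=\RH(Rj_{x*}V)[-\hgt x]\]
is ML for all $V\in D^{\geq0}(X_x,\Fp)$.

Let $\Omega$ be the fraction field of $(R/x)^+$, and let $g:(X\times_R\Spec\Omega)_{\mathrm{red}}\to X_x$ be the projection. Its source is the spectrum of the ring $C(\Pi,\Omega)$ of locally constant functions on a profinite set $\Pi$. Suppose first that $V=g_*W$ for a sheaf $W$. Sheaves on $\Pi$ are the same as $C(\Pi,\Fp)$-modules, and every module is a transfinite extension of cyclic ones. So we may assume that $W$ is the constant sheaf on a closed subset $\Pi'$. By integrality, $R_\infty\to C(\Pi',\Omega)$ lands in $C(\Pi',(R/x)^+)$, which gives an integral map $f:\Spec C(\Pi',(R/x)^+)\to X$. Theorem~\ref{thm:Bhatt}(4) shows that $Rj_{x*}V=f_*\Fp$, and that $\RH(f_*\Fp)$ is a direct sum of copies of $(R/x)^+\dq p$. So $K(V)$ is ML by Lemma~\ref{lem:closure}.

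For general $V$, embed $g^*\mathcal{H}^0(V)$ in an injective sheaf $W$. As $g_*W$ is injective, we get a map $V\to g_*W$ that is injective on $\mathcal{H}^0$. Its cone $V'$ lies in $D^{\geq0}$, and there is a triangle
\[K(V)\to K(g_*W)\to K(V').\]
By Lemma~\ref{lem:size} and the finiteness of $\dim\oR$, there is an $m\geq0$ such that $K(V)[-m]$ is CM for all $V\in D^{\geq0}$. If $m>0$, the triangle shows that $m-1$ works as well. So all the $K(V)$ are CM. They are then ML, by the triangle and Lemma~\ref{lem:closure}(1).
\end{proof}

\begin{proposition}[CM implies the cosupport condition]\label{prop:CMperv}
Let $\cF$ be a sheaf on $X$ with $\RH(\cF)$ CM. Then $\cF$ satisfies the cosupport condition, and so $\RH(\cF)$ is ML.
\end{proposition}

\begin{proof}
Let $m\geq0$ be minimal such that $\cF[-m]$ satisfies the cosupport condition, and suppose that $m>0$. Then $T_{\RH(\cF[-m])}=0$, and there is a point $x$, of height $c$ say, with $\mathcal{H}^c(j_x^!\cF[-m])\neq0$. Let $Z\subset X$ be the preimage of the closure of $x$, and put $\cG=R\underline\Gamma_Z(\cF[-m])$. Both $\cG$ and the cone of $\cG\to\cF[-m]$ satisfy the cosupport condition, so their images under $\RH$ are CM by Proposition~\ref{prop:pervML}. Hence $T_{\RH(\cG)}\subset T_{\RH(\cF[-m])}=0$. In other words, $\RH(\cG)[1]$ is CM.

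Let $y$ be a minimal prime of $x+pR$. By compatibility with pullback, $\RH(\cG)_y$ is supported at $y$, and it depends only on the restriction of $\cG$ to $X_{(y)}$. As $\RH(\cG)[1]$ is CM, we get $\RH(\cG)_y\in D^{\geq\hgt y}$. On $X_{(y)}$, the complex $\cG$ is supported over $\{x,y\}$. It thus lies in $D^{\geq c}$ there, and $V=\mathcal{H}^c(\cG)$ has a nonzero stalk at a point $\widetilde x$ over $x$. By Lemma~\ref{lem:size}, $\RH(\tau^{>c}\cG)\in D^{\geq c}$. Since $\hgt y\leq c+1$, we conclude that
\begin{equation}\label{eq:contra}
\RH(V)_y\in D^{\geq\hgt y-c}.
\end{equation}

Suppose that $p\in x$, so $y=x$. The reduced fibre over $y$ is the spectrum of a perfect ring $\kappa$ of dimension $0$, and $\RH(V)_y=\RH_\kappa(V)$. A geometric point $\kappa\to\Omega$ at $\widetilde x$ is a flat map, and $\RH_\kappa(V)\otimes_\kappa\Omega=V_\Omega\otimes_{\Fp}(\Omega\dq p)$. This has nonzero cohomology in degree $-1$, contradicting \eqref{eq:contra}.

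Suppose that $p\notin x$, so $\hgt y=c+1$. Then \eqref{eq:contra} and Lemma~\ref{lem:size} give $\RH(V)_y=0$. Embed $R_\infty/\widetilde x$ in $(R/x)^+$, localize at a prime over $y$, and complete. This gives a map $(\widehat{R}_\infty)_y\to E$ to a complete absolutely integrally closed valuation ring $(E,\m_E)$ of rank one and mixed characteristic, whose generic point maps to $\widetilde x$. By pullback, $\RH_E(V)=0$. Let $j$ and $i$ be the inclusions of the generic and closed points of $\Spec E$. The pullback of $V$ is an extension of a sum of copies of $i_*\Fp$ by a nonempty sum of copies of $j_!\Fp$. The cohomology of $\RH_E(i_*\Fp)=(E/\m_E)\dq p$ is killed by $\m_E$, while $\RH_E(j_!\Fp)=\m_E/p\m_E$ is not. So $\RH_E(V)\neq0$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:end}

\begin{theorem}[Projective dimension of CM complexes of \'etale origin]\label{thm:sheaves}
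Let $\cF$ be a sheaf on $X$ with $\RH(\cF)$ CM. Then $\Ext^i_\Lambda(\RH(\cF),N)=0$ for all $i>e$ and all $\Lambda$-modules $N$.
\end{theorem}

\begin{proof}
We claim that, if $\cF\neq0$, there is a nonzero subsheaf $\cG\subset\cF$ such that $\RH(\cF/\cG)$ is CM, and $\RH(\cG)$ is represented by a complex of projective $\Lambda$-modules in degrees $[-e,0]$.

Let $K=\RH(\cF)$. By Lemma~\ref{lem:size} and \eqref{eq:tor}, truncating a free resolution represents $K$ by a complex of $\Lambda$-modules
\[F\to P^{-e+1}\to\cdots\to P^0\]
with $F$ flat and the $P^i$ free. For each $N$, the module $T_K(N)$ is the kernel of $F\otimes N\to P^{-e+1}\otimes N$, where $P^1=0$. Since $K$ is ML by Proposition~\ref{prop:CMperv}, $F$ is Mittag-Leffler by (M1).

Fix bases of the $P^i$. Consider the subcomplexes $K'$ whose first term is a countably generated pure submodule of $F$, and whose other terms are spanned by countably many basis elements. By (M3), each $K'$ consists of projective modules, and every countable subset of $K$ lies in some $K'$. The quotient $K/K'$ consists of flat modules, so it satisfies \eqref{eq:tor}. These subcomplexes are closed under countable increasing unions.

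Thus $K$ is an $\aleph_1$-filtered colimit in $D(\Lambda)$ in two ways: of the $K'$, and of the $\RH(\cG)$ for the countable subsheaves $\cG\subset\cF$. By Lemma~\ref{lem:size}, all these terms are bounded with countably generated cohomology, so they are $\aleph_1$-compact. Starting from any nonzero countable $\cG_1$, we can therefore choose chains $\cG_1\subset\cG_2\subset\cdots$ and $K'_1\subset K'_2\subset\cdots$, together with maps
\[\RH(\cG_1)\to K'_1\to\RH(\cG_2)\to K'_2\to\cdots\]
over $K$ whose twofold composites are the transition maps. For $\cG=\bigcup\cG_i$ and $K'=\bigcup K'_i$, we obtain $\RH(\cG)\simeq K'$ over $K$, and so $\RH(\cF/\cG)\simeq K/K'$. This proves the claim.

CM complexes are closed under filtered colimits, so the claim can be iterated transfinitely. It exhibits $\RH(\cF)$ as a transfinite extension of complexes of projective modules in degrees $[-e,0]$. For $i>e$, a null homotopy of a map $\RH(\cF)\to N[i]$ is then constructed by transfinite induction, as in Eklof's lemma.
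\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
The module $R^+/p^n$ has an associated prime of height $e$ in $\Lambda$, so its projective dimension is at least $e$. It is a successive extension of copies of $R^+/p$, so for the upper bound we may take $n=1$. We may treat each connected component $\Spec(R/I)$ of $\Spec(R/p)$ separately. After localizing $R$ at $1+I$, we are in the setting of Notation~\ref{not:setup}, with a possibly smaller $e$. If $f:\Spec R^+\to X$ is the natural map, then $\RH(f_*\Fp)=R^+/p$ is CM by Theorem~\ref{thm:Bhatt}. Now apply Theorem~\ref{thm:sheaves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We may assume that $R/p\neq0$. Put $M=R^+/p^n$. Theorem~\ref{thm:pd} with $\Lambda=R$ shows that $M$ has projective dimension $1$ over $R$. As $M$ is the cone of $p^n$ on $R^+$, we have $M\otimes^L_RR/p^n\simeq M\oplus M[1]$ in $D(R/p^n)$. So for every $R/p^n$-module $N$, the group $\Ext^1_{R/p^n}(M,N)$ is a summand of $\Ext^2_R(M,N)=0$. Hence $M$ is projective.

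The ring $R^+/p$ has a nonzero idempotent nilradical, so it is not finite over $R/p$. If $\Spec(R/p)$ is connected, then $R^+/p$ is therefore free, by Bass's theorem on projective modules that are not finitely generated \cite{Bass}. Since $R$ and $R^+$ are $p$-torsionfree, any lift of a basis to $R^+$ is a basis modulo every $p^n$.
\end{proof}

The next example completes the proof of Theorem~\ref{thm:introML}(2).

\begin{example}[$F$-finiteness is necessary]\label{ex:sharp}
Let $R$ be a complete local domain of mixed characteristic and dimension $d\geq2$, whose residue field $k$ has $[k:k^p]=\infty$. Choose a Noether normalization $C[[x_2,\dots,x_d]]\subset R$ with $C$ a Cohen ring, and put $\Lambda=k[[x_2,\dots,x_d]]$. We claim that $R^+/p$ does not embed in a free $\Lambda$-module. If $R$ is regular, then $R/p$ is free over $\Lambda$, so it follows that $R^+/p$ is not projective over $R/p$.

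Let $E$ be $\Lambda$, regarded as a module over itself through Frobenius. Frobenius induces a bijection $R^+/p^{1/p}\to R^+/p$. Its inverse, followed by multiplication by $p^{1-1/p}$, embeds $E$ linearly in $R^+/p$. Suppose that $E$ lies in a free module. Since $E$ is not finitely generated, there are distinct coordinate functions $\lambda_1,\lambda_2,\dots$ that are nonzero on $E$. The closed submodules $E_j=\bigcap_{i\geq j}\ker(\lambda_i|_E)$ cover the complete module $E$. By Baire's theorem, some $E_j$ is open, and so contains $x_2^aE$ for some $a$. Then $x_2^a\lambda_j=0$ on $E$, which is impossible.
\end{example}

\end{document}
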